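\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\wh}{\widehat}
\newcommand{\fbl}{\mathrm{FBL}}
\newcommand{\FVL}{\mathrm{FVL}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cX}{{\mathcal X}}

\title[Free Banach lattices with upper $p$-estimates]{Free Banach lattices with upper $p$-estimates: a short proof of the functional representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia-S\'anchez, Leung, Taylor and Tradacete proved that the spaces $\ell^{p,\infty}(n)$ determine the norm of the free Banach lattice $\fbl^{(p,\infty)}[E]$ up to the factor $\gamma_p=(p')^{1/p'}$, and deduced that it is a lattice of functions on $B_{E^*}$. We give a short proof of their theorem, with the same constant. It consists of cutting a norming functional into finitely many small pieces, and it uses no factorization theorem and no representation of abstract Banach lattices. We also show that $\gamma_p$ is the best possible constant.
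\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a real Banach space. The \emph{free Banach lattice} $\fbl[E]$ is a Banach lattice containing $E$ isometrically, with the property that each operator from $E$ into a Banach lattice has exactly one extension to a lattice homomorphism on $\fbl[E]$, and this extension has the same norm. Avil\'es, Rodr\'iguez and Tradacete \cite{ART}, building on \cite{dePW}, realized $\fbl[E]$ as a lattice of positively homogeneous functions on $E^*$ with an explicit norm. The corresponding description of the free $p$-convex Banach lattice is given in \cite{JLTTT}.
\medskip

Throughout, $1<p<\infty$ and $\frac1p+\frac1{p'}=1$. We write $\cC_{p,\infty}$ for the class of Banach lattices $X$ satisfying an \emph{upper $p$-estimate with constant one}, that is,
\begin{equation}\label{upper}
\Big\|\bigvee_{i=1}^m|x_i|\Big\|\leq\Big(\sum_{i=1}^m\|x_i\|^p\Big)^{1/p}\qquad\text{for all }x_1,\dots,x_m\in X.
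\end{equation}
Requiring \eqref{upper} only for disjoint vectors defines the same class \cite[Proposition 1.f.6]{LT2}. The basic examples are the spaces $L^{p,\infty}(\mu)$ with the norm
\[
\|g\|_{p,\infty}=\sup\Big\{\mu(U)^{-1/p'}\int_U|g|\,d\mu:\ 0<\mu(U)<\infty\Big\}.
\]
We write $\cX^\sigma_{p,\infty}$ for the class of these spaces with $\mu$ $\sigma$-finite, and $\ell^{p,\infty}(n)$ for the one given by counting measure on $n$ points.
\medskip

The free object $\fbl^{(p,\infty)}[E]$ for the class $\cC_{p,\infty}$ was constructed abstractly in \cite{JLTTT}, and both \cite{JLTTT} and \cite{OTTT} asked for a functional representation of it. The answer was found by Garc\'ia-S\'anchez, Leung, Taylor and Tradacete \cite[Theorem 3.5]{GLTT}. For a positively homogeneous $f:E^*\to\R$, put
\begin{equation}\label{rho}
\rho_{p,\infty}(f)=\sup\Big\{\|(f(x_k^*))_{k=1}^n\|_{p,\infty}:\ \sup_{x\in B_E}\|(x_k^*(x))_{k=1}^n\|_{p,\infty}\leq1\Big\},
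\end{equation}
where $n\in\N$ and $x_1^*,\dots,x_n^*\in E^*$ vary. Their theorem says that the spaces $L^{p,\infty}(\mu)$ induce exactly this norm on the free vector lattice over $E$, and that
\begin{equation}\label{main ineq}
\rho_{p,\infty}(f)\leq\|f\|_{\fbl^{(p,\infty)}[E]}\leq\gamma_p\,\rho_{p,\infty}(f),\qquad \gamma_p=\Big(1-\frac1p\Big)^{\frac1p-1}=(p')^{1/p'}.
\end{equation}

The proof in \cite{GLTT} has two stages. First, Kakutani's representation of AL-spaces and Pisier's factorization theorem \cite[Theorem 1.1]{Pisier} embed each $X\in\cC_{p,\infty}$ in an $\ell^\infty$-sum of weak-$L^p$ spaces. The later accounts \cite[Section 2]{GLTT2} and \cite[Theorem 8.1]{GS} also obtain this embedding from Pisier's theorem. Second, one passes to non-atomic measures and reaches $\ell^{p,\infty}(n)$ by approximating lattice expressions with conditional expectations.
\medskip

Our purpose is to give a proof that needs neither stage. Suppose that $\vp\geq0$ is a norming functional for a positive unit vector $e\in X$. Applying \eqref{upper} to two vectors gives
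\begin{equation}\label{key}
\|\psi\|\leq\gamma_p\,\psi(e)^{1/p'}\qquad\text{whenever }0\leq\psi\leq\vp.
\end{equation}
So if $\vp$ is cut into pieces whose values at $e$ are at most $1/N$, then any $j$ of the pieces have a sum of norm at most $\gamma_p(j/N)^{1/p'}$. Up to scaling, this gives the constraint in \eqref{rho}.
\medskip

The ingredients have precedents. Decomposing a positive functional along a lattice expression is the method of \cite[Section 2]{ART} for $\fbl[E]$, and Lemma \ref{split} is a form of that step. Repeating functionals in order to equalize their weights is a device from \cite[Section 2.3]{GLTT}. The calculation behind \eqref{key} is the perturbation argument with which Pisier \cite{Pisier} exploits an almost extremal family. The new point is that no such family has to be found: the single vector whose norm we want is already extremal. Everything can then be done in $X^*$, and no change of density or approximation of functions is required.

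\subsection{Outline of the paper}
Section \ref{s2} reduces the estimation of a lattice expression to an inequality of the form \eqref{key}. In Section \ref{s3} we verify that inequality for $\cC_{p,\infty}$, and with constant one for weak-$L^p$ spaces. This proves the main result, Theorem \ref{main}, and the functional representation, Corollary \ref{rep}. The rest of the paper is not needed for these. Section \ref{s3.1} recovers the formula of \cite{GLTT} for rearrangement invariant spaces, and Section \ref{s4} shows that $\gamma_p$ cannot be lowered in \eqref{main ineq}.

\section{The finite dimensional reduction}\label{s2}

We first fix notation. We then show how a positive functional on an arbitrary Banach lattice produces tuples that can be used in \eqref{rho}.

\subsection{The free vector lattice}
For $x\in E$ let $\delta_x(x^*)=x^*(x)$, and let $\FVL[E]$ be the vector sublattice of $\R^{E^*}$ generated by these functions. Its members are positively homogeneous and weak$^*$-continuous. We use two standard facts. First, each $f\in\FVL[E]$ is a difference $\bigvee_i\delta_{a_i}-\bigvee_j\delta_{b_j}$ of finite suprema \cite[Exercise 8, p.~204]{AB}. With $x_{ij}=a_i-b_j$, this reads
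\begin{equation}\label{normal}
f=\bigvee_{i=1}^m\bigwedge_{j=1}^l\delta_{x_{ij}}.
\end{equation}
Second, for each operator $T$ from $E$ into a Banach lattice $X$ there is a unique lattice homomorphism $\wh T:\FVL[E]\to X$ with $\wh T\delta_x=Tx$ (see \cite[Section 2]{OTTT}). Thus $\wh Tf=\bigvee_i\bigwedge_jTx_{ij}$.
\medskip

Following \cite{GLTT}, for a class $\cC$ of Banach lattices we set
\[
\rho_\cC(f)=\sup\{\|\wh Tf\|:\ X\in\cC,\ T:E\to X,\ \|T\|\leq1\}.
\]
This is finite, since $|f|\leq\sum_{i,j}|\delta_{x_{ij}}|$. The space $\fbl^{(p,\infty)}[E]$ is the completion of $(\FVL[E],\rho_{\cC_{p,\infty}})$. Indeed, \eqref{upper} passes to this norm and to the completion, and the extension property is built into the definition.

\subsection{Cutting a positive functional}
In this subsection $X$ is any Banach lattice, $T:E\to X$ is a linear contraction, and $f$ is given by \eqref{normal}.

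\begin{lem}\label{split}
Every $\vp\in X^*_+$ is a sum $\vp_1+\dots+\vp_m$ of positive functionals such that
\[
\vp(\wh Tf)\leq\sum_{i=1}^mf(T^*\vp_i).
\]
\end{lem}

\begin{proof}
Put $u_i=\bigwedge_jTx_{ij}$. The map $(v_i)\mapsto\vp(\bigvee_iv_i)$ is sublinear on $X^m$. By the Hahn--Banach theorem there are linear functionals $\vp_i$ on $X$ such that
\[
\sum_i\vp_i(v_i)\leq\vp\Big(\bigvee_iv_i\Big)\quad\text{for all }(v_i)\in X^m,\quad\text{with equality at }(u_i).
\]
Testing on negative vectors shows that each $\vp_i$ is positive. Testing on $\pm(v,\dots,v)$ shows that $\sum_i\vp_i=\vp$. Finally, $\vp(\wh Tf)=\sum_i\vp_i(u_i)$, and positivity gives $\vp_i(u_i)\leq\min_j\vp_i(Tx_{ij})\leq f(T^*\vp_i)$.
\end{proof}

\begin{prop}\label{reduction}
Suppose that $\vp\in X^*_+$, $e\in X_+$ and $C>0$ satisfy $\vp(e)=1$ and
\begin{equation}\label{dom}
\|\psi\|\leq C\,\psi(e)^{1/p'}\qquad\text{whenever }0\leq\psi\leq\vp.
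\end{equation}
Then $\vp(\wh Tf)\leq C\rho_{p,\infty}(f)$.
\end{prop}

\begin{proof}
Take $\vp_1,\dots,\vp_m$ from Lemma \ref{split} and fix $N\in\N$. Divide each $\vp_i$ into $\lfloor N\vp_i(e)\rfloor+1$ equal parts, and list all the parts as $\psi_1,\dots,\psi_n$. Then
\[
\sum_{k=1}^n\psi_k=\vp,\qquad\psi_k(e)\leq\frac1N,\qquad n\leq N+m.
\]
Let $x_k^*=T^*\psi_k$. For $x\in B_E$ and $A\subseteq\{1,\dots,n\}$, condition \eqref{dom} gives
\[
\sum_{k\in A}|x_k^*(x)|\leq\sum_{k\in A}\psi_k(|Tx|)\leq\Big\|\sum_{k\in A}\psi_k\Big\|\leq C\Big(\frac{|A|}{N}\Big)^{1/p'}.
\]
In other words, $\|(x_k^*(x))_k\|_{p,\infty}\leq CN^{-1/p'}$ for all $x\in B_E$. By \eqref{rho} and homogeneity, $\|(f(x_k^*))_k\|_{p,\infty}\leq CN^{-1/p'}\rho_{p,\infty}(f)$. Homogeneity also gives $\sum_if(T^*\vp_i)=\sum_kf(x_k^*)$. Hence
\[
\vp(\wh Tf)\leq\sum_{k=1}^nf(x_k^*)\leq n^{1/p'}\|(f(x_k^*))_k\|_{p,\infty}\leq C\Big(1+\frac mN\Big)^{1/p'}\rho_{p,\infty}(f).
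\]
Let $N\to\infty$.
\end{proof}

\section{Application to free Banach lattices with upper \texorpdfstring{$p$}{p}-estimates}\label{s3}

It remains to check \eqref{dom} for enough functionals. The first lemma is all that is needed for the upper bound in \eqref{main ineq}. The second gives the isometric statement for weak-$L^p$ spaces.

\begin{lem}\label{norming}
Let $X\in\cC_{p,\infty}$, and let $e\in X_+$ and $\vp\in X^*_+$ satisfy $\|e\|=\|\vp\|=\vp(e)=1$. Then \eqref{dom} holds with $C=\gamma_p$.
\end{lem}

\begin{proof}
Let $0\leq\psi\leq\vp$, $0\leq x\in B_X$ and $t\geq0$. Since $\psi$ and $\vp-\psi$ are positive, \eqref{upper} gives
\[
t\psi(x)+1-\psi(e)=\psi(tx)+(\vp-\psi)(e)\leq\vp(tx\vee e)\leq(1+t^p)^{1/p}\leq1+\frac{t^p}{p}.
\]
Choose $t=\psi(x)^{p'-1}$, so that $t\psi(x)=t^p=\psi(x)^{p'}$. The inequality becomes $\psi(x)^{p'}\leq p'\psi(e)$. Now take the supremum over $x$.
\end{proof}

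\begin{lem}\label{weak}
Let $X=L^{p,\infty}(\mu)$ and $0<\mu(U)<\infty$. Put
\[
\vp(g)=\mu(U)^{-1/p'}\int_Ug\,d\mu,\qquad e=\mu(U)^{-1/p}\chi_U.
\]
Then $\vp(e)=1$, and \eqref{dom} holds with $C=1$.
\end{lem}

\begin{proof}
The first claim is clear. Let $0\leq\psi\leq\vp$, $0\leq g\in B_X$ and $a>\psi(e)$. Let $s>0$ be the derivative at $a$ of the concave function $r\mapsto r^{1/p'}$. Put $V=U\cap\{g>se\}$ and $r=\mu(V)/\mu(U)$. Since $g\leq se+(g-se)^+$ and $\int_Vg\,d\mu\leq\mu(V)^{1/p'}$,
\[
\psi(g)\leq s\psi(e)+\vp\big((g-se)^+\big)\leq sa+r^{1/p'}-sr\leq a^{1/p'},
\]
where the last step is concavity. Let $a\downarrow\psi(e)$ and take the supremum over $g$.
\end{proof}

We can now prove \cite[Theorem 3.5]{GLTT}.

\begin{thm}\label{main}
Let $E$ be a Banach space and $1<p<\infty$. For every $f\in\FVL[E]$,
\[
\rho_{\cX^\sigma_{p,\infty}}(f)=\rho_{p,\infty}(f)\leq\rho_{\cC_{p,\infty}}(f)\leq\gamma_p\,\rho_{p,\infty}(f).
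\]
\end{thm}

\begin{proof}
Replacing $f$ by $|f|$ changes none of these quantities, so assume that $f\geq0$.

A tuple satisfying the constraint in \eqref{rho} defines a contraction $Tx=(x_k^*(x))_k$ into $\ell^{p,\infty}(n)$, and $\wh Tf=(f(x_k^*))_k$. Thus $\rho_{p,\infty}\leq\rho_{\cX^\sigma_{p,\infty}}$. Next, $\cX^\sigma_{p,\infty}\subseteq\cC_{p,\infty}$: if we partition $U$ into sets $U_i$ on which $\bigvee_j|g_j|=|g_i|$, then
\[
\int_U\bigvee_i|g_i|\,d\mu\leq\sum_i\|g_i\|_{p,\infty}\,\mu(U_i)^{1/p'}\leq\Big(\sum_i\|g_i\|_{p,\infty}^p\Big)^{1/p}\mu(U)^{1/p'}.
\]
Thus $\rho_{\cX^\sigma_{p,\infty}}\leq\rho_{\cC_{p,\infty}}$.

For the two remaining inequalities, let $T:E\to X$ be a contraction with $\wh Tf\neq0$. If $X\in\cC_{p,\infty}$, let $\vp$ be a positive norming functional for $e=\wh Tf/\|\wh Tf\|$. Lemma \ref{norming} and Proposition \ref{reduction} give
\[
\|\wh Tf\|=\vp(\wh Tf)\leq\gamma_p\,\rho_{p,\infty}(f).
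\]
If $X=L^{p,\infty}(\mu)$, then $\|\wh Tf\|$ is the supremum of $\vp(\wh Tf)$ over the functionals of Lemma \ref{weak}, so Proposition \ref{reduction} gives $\|\wh Tf\|\leq\rho_{p,\infty}(f)$.
\end{proof}

Let $H_{p,\infty}[E]$ consist of the positively homogeneous functions $f:E^*\to\R$ that are weak$^*$-continuous on $B_{E^*}$ and satisfy $\rho_{p,\infty}(f)<\infty$.

\begin{cor}\label{rep}
With the pointwise order and the norm $\rho_{p,\infty}$, the space $H_{p,\infty}[E]$ is a Banach lattice in $\cC_{p,\infty}$. The identity of $\FVL[E]$ extends to a lattice isomorphism from $\fbl^{(p,\infty)}[E]$ onto the closure of $\FVL[E]$ in $H_{p,\infty}[E]$, under which \eqref{main ineq} holds. In particular, $\fbl^{(p,\infty)}[E]$ injects continuously into $C(B_{E^*})$ as a vector sublattice.
\end{cor}

\begin{proof}
By definition, $\rho_{p,\infty}$ is a supremum of lattice seminorms, each of which satisfies \eqref{upper} and involves finitely many values of $f$. Taking $n=1$ shows that it dominates the uniform norm on $B_{E^*}$. So a Cauchy sequence $(f_i)$ converges uniformly on $B_{E^*}$ to a positively homogeneous function $f$ that is weak$^*$-continuous there, and
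\[
\rho_{p,\infty}(f-f_i)\leq\liminf_j\rho_{p,\infty}(f_j-f_i)\longrightarrow0\qquad(i\to\infty).
\]
Hence $H_{p,\infty}[E]$ is complete. The rest follows from Theorem \ref{main}, since equivalent norms have the same completion.
\end{proof}

\subsection{Rearrangement invariant spaces}\label{s3.1}
In \cite[Section 2.3]{GLTT}, the weak-$L^p$ formula comes from a result on general rearrangement invariant spaces. We did not need that result, but \eqref{normal} shortens its proof as well.

Let $X$ be a rearrangement invariant Banach function space with the Fatou property over a non-atomic $\sigma$-finite measure space $(\Om,\mu)$. For $n,r\in\N$ with $n/r\leq\mu(\Om)$, let $\rho_{nr}(a)=\|\sum_{k=1}^na_k\chi_{V_k}\|_X$, where the $V_k$ are any disjoint sets of measure $1/r$. We use the classical fact that averaging over finitely many disjoint sets of finite positive measure is a contraction on $X$ \cite[Theorem II.4.8]{BS}.

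\begin{prop}\label{ri}
For $f\in\FVL[E]$,
\[
\rho_{\{X\}}(f)=\sup\Big\{\rho_{nr}\big((f(x_k^*))_k\big):\ \sup_{x\in B_E}\rho_{nr}\big((x_k^*(x))_k\big)\leq1\Big\},
\]
the supremum being over all such $n,r$ and all $x_1^*,\dots,x_n^*\in E^*$.
\end{prop}

\begin{proof}
The operators $x\mapsto\sum_kx_k^*(x)\chi_{V_k}$ give the inequality $\geq$. For the converse, let $f\geq0$ be as in \eqref{normal} and let $T:E\to X$ be a contraction. Partition $\Om$ into sets $\Om_i$ on which $\wh Tf=\bigwedge_jTx_{ij}$.

By the Fatou property, $\|\wh Tf\|$ is the supremum of the norms of the functions $g=\sum_{k=1}^nc_k\chi_{V_k}$ with $0\leq g\leq\wh Tf$, where the $V_k$ are disjoint, have a common measure $1/r$, and each lie in some $\Om_i$. To obtain such $g$, take a simple minorant with support of finite measure, intersect its level sets with the $\Om_i$, shrink the resulting sets to rational measure, and subdivide.

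Given such a $g$, put $x_k^*(x)=r\int_{V_k}Tx\,d\mu$. Averaging is contractive, so this tuple satisfies the constraint. If $V_k\subseteq\Om_i$, then $c_k\leq\min_jx_k^*(x_{ij})\leq f(x_k^*)$. Therefore $\|g\|\leq\rho_{nr}((f(x_k^*))_k)$.
\end{proof}

\section{Optimality of \texorpdfstring{$\gamma_p$}{the constant}}\label{s4}

A three-dimensional lattice is used in \cite[Section 4]{GLTT} to show that $\gamma_p$ cannot be replaced by $1$. The next example shows that no constant smaller than $\gamma_p$ works in Theorem \ref{main} for all $E$.

Covering families like the one below are familiar from the theory of submeasures; see \cite{KMS} for the link between that theory and Pisier's theorems. As far as we recall, the sharpness of the constant in Pisier's theorem for $C(K)$-spaces is studied in \cite{MS}. We have not compared the examples, and claim no priority for the set system.

\begin{ex}
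Let $k\geq2$, $m=k^2$ and $E=\ell^1(m)$, with unit vector basis $(e_i)$. Let $\Om$ be the family of $k$-element subsets of $\{1,\dots,m\}$, and put $f=\bigvee_{S\in\Om}\bigwedge_{i\in S}|\delta_{e_i}|$. Then
\[
\rho_{p,\infty}(f)\leq k^{1/p}\qquad\text{and}\qquad\rho_{\cC_{p,\infty}}(f)\geq k\Big(1-\Big(\frac k{k+1}\Big)^{p'}\Big)^{1/p'}.
\]
Consequently, $\rho_{\cC_{p,\infty}}(f)/\rho_{p,\infty}(f)\to\gamma_p$ as $k\to\infty$.
\end{ex}

\begin{proof}
Let $x_1^*,\dots,x_n^*$ satisfy the constraint in \eqref{rho}. Choose $S_j\in\Om$ with $f(x_j^*)=\min_{i\in S_j}|x_j^*(e_i)|$. For $A\subseteq\{1,\dots,n\}$ put $A_i=\{j\in A:i\in S_j\}$, so that $\sum_i|A_i|=k|A|$. By H\"older's inequality,
\[
k\sum_{j\in A}f(x_j^*)\leq\sum_{i=1}^m\sum_{j\in A_i}|x_j^*(e_i)|\leq\sum_{i=1}^m|A_i|^{1/p'}\leq m^{1/p}(k|A|)^{1/p'}.
\]
Hence $\rho_{p,\infty}(f)\leq(m/k)^{1/p}=k^{1/p}$.
\medskip

For the second estimate, put $\Om_i=\{S\in\Om:i\in S\}$. Let $Y$ be $\R^\Om$ with the lattice norm
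\[
\|y\|_Y=\max\Big(\sum_{i=1}^m\Big(\sum_{S\in B_i}|y(S)|\Big)^{p'}\Big)^{1/p'},
\]
the maximum being over pairwise disjoint sets $B_i\subseteq\Om_i$. For any partition $(D_j)$ of $\Om$ we have $\sum_j\|y\chi_{D_j}\|_Y^{p'}\leq\|y\|_Y^{p'}$. To see this, choose a maximizing family for $y\chi_{D_j}$ inside $D_j$, take unions over $j$, and use the superadditivity of $t\mapsto t^{p'}$.

It follows that $X=Y^*$ belongs to $\cC_{p,\infty}$. Indeed, given finitely many $x_j\in X$, choose a partition with $\bigvee_i|x_i|=|x_j|$ on $D_j$. Then
\[
\Big\langle\bigvee_j|x_j|,y\Big\rangle\leq\sum_j\|x_j\|_X\|y\chi_{D_j}\|_Y\leq\Big(\sum_j\|x_j\|_X^p\Big)^{1/p}\|y\|_Y.
\]
Taking $B_i=\Om_i$ and the other sets empty shows that $\|\chi_{\Om_i}\|_X\leq1$. So $Te_i=\chi_{\Om_i}$ defines a contraction $T:E\to X$. Each point of $\Om$ lies in $k$ of the sets $\Om_i$, so $\wh Tf=\chi_\Om$. If $\mu\in Y$ is the uniform probability on $\Om$, we obtain
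\[
\rho_{\cC_{p,\infty}}(f)\geq\|\chi_\Om\|_X\geq1/\|\mu\|_Y.
\]

To estimate $\|\mu\|_Y$, let $B_i\subseteq\Om_i$ be disjoint and let $a\in\R^m_+$ satisfy $\|a\|_p\leq1$. Relabelling $\{1,\dots,m\}$, we may assume that $a$ is non-increasing. Then
\[
\sum_ia_i\mu(B_i)\leq\int\bigvee_ia_i\chi_{\Om_i}\,d\mu=\sum_ia_iw_i\leq\|w\|_{p'},
\]
where $w_i=\mu\{S:\min S=i\}=\binom{m-i}{k-1}\big/\binom mk$. We have $w_1=1/k$, and whenever $w_i\neq0$,
\[
\frac{w_{i+1}}{w_i}=1-\frac{k-1}{m-i}\leq1-\frac{k-1}{m-1}=\frac k{k+1}.
\]
Summing a geometric series gives
\[
\|\mu\|_Y\leq\|w\|_{p'}\leq\frac1k\Big(1-\Big(\frac k{k+1}\Big)^{p'}\Big)^{-1/p'},
\]
which proves the second estimate.

The $p'$-th power of $\rho_{\cC_{p,\infty}}(f)/\rho_{p,\infty}(f)$ is therefore at least $k\big(1-(\frac k{k+1})^{p'}\big)$, which tends to $p'$. It is at most $p'$ by Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

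\bibitem{AB} C.~D. Aliprantis and O. Burkinshaw, \emph{Positive Operators}, Springer, Dordrecht, 2006.

\bibitem{ART} A. Avil\'es, J. Rodr\'iguez and P. Tradacete, The free Banach lattice generated by a Banach space, \emph{J. Funct. Anal.} 274 (2018), 2955--2977.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{GS} E. Garc\'ia-S\'anchez, Convexity and concavity in Banach lattices, arXiv:2604.15254.

\bibitem{GLTT} E. Garc\'ia-S\'anchez, D.~H. Leung, M.~A. Taylor and P. Tradacete, Banach lattices with upper $p$-estimates: free and injective objects, arXiv:2402.19152. Numbering refers to the February 2024 version.

\bibitem{GLTT2} E. Garc\'ia-S\'anchez, D.~H. Leung, M.~A. Taylor and P. Tradacete, Banach lattices with upper $p$-estimates: renorming and factorization, arXiv:2601.11056.

\bibitem{JLTTT} H. Jard\'on-S\'anchez, N.~J. Laustsen, M.~A. Taylor, P. Tradacete and V.~G. Troitsky, Free Banach lattices under convexity conditions, \emph{Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM} 116 (2022), Paper No. 15.

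\bibitem{KMS} N.~J. Kalton and S.~J. Montgomery-Smith, Set-functions and factorization, \emph{Arch. Math.} 61 (1993), 183--200.

\bibitem{LT2} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II: Function Spaces}, Springer, Berlin, 1979.

\bibitem{MS} S.~J. Montgomery-Smith, \emph{The Cotype of Operators from $C(K)$}, Ph.D. thesis, University of Cambridge, 1988.

\bibitem{OTTT} T. Oikhberg, M.~A. Taylor, P. Tradacete and V.~G. Troitsky, Free Banach lattices, arXiv:2210.00614.

\bibitem{dePW} B. de Pagter and A.~W. Wickstead, Free and projective Banach lattices, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 145 (2015), 105--143.

\bibitem{Pisier} G. Pisier, Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations, \emph{Math. Ann.} 276 (1986), 105--136.

\end{thebibliography}

\end{document}
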